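# Counting abelian extensions of global function fields by discriminant: the wild case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the extensions of a global function field with any given finite abelian Galois group by discriminant. The formula has explicit exponents and a power-saving error term, and it allows finitely many local conditions. It extends Wright's theorem to groups of order divisible by the characteristic and decides Lagemann's conjecture for every group. We also prove asymptotic formulas for all Artin conductors of faithful representations and for all strongly suitable heights of Darda and Yasuda.

## 1. Introduction

Let $F$ be a global function field of characteristic $p$, with full constant field $\mathbb F_q$ and absolute Galois group $\Gamma_F$. For a place $v$, write $F_v$, $O_v$, $k_v$ for the completion, its valuation ring and its residue field. Put $q_v=|k_v|$, and let $O_v^\times=U_v^0\supset U_v^1\supset\cdots$ be the unit filtration. All homomorphisms are continuous.

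Let $G\neq0$ be a finite abelian group, written additively, with Sylow $p$-subgroup $P$. The $G$-torsors over $F$ correspond to homomorphisms $\phi:\Gamma_F\to G$. These have local components $\phi_v:F_v^\times\to G$. The surjective $\phi$ correspond, $|\mathrm{Aut}\,G|$ to one, to field extensions with Galois group $G$.

Put $M_v=\mathrm{Hom}(O_v^\times,G)$. A *height* is a function
$$h(\phi)=\sum_v \deg v\cdot c_v(\phi_v|_{O_v^\times}),$$
where each $c_v:M_v\to\mathbb Z_{\ge0}$ vanishes exactly at $0$. The multiplicative height used in [DY] is $q^{h}$. By the conductor–discriminant formula, the degree of the discriminant is the height with
$$c_v(\psi)=\sum_{n\ge0}\bigl(|G|-[G:\psi(U_v^n)]\bigr).\tag{1}$$

Choose a finite, possibly empty, set of places, and a nonempty subset $\Sigma_v\subset\mathrm{Hom}(F_v^\times,G)$ for each of them. A *family* $\mathcal F$ is the set of all $\phi$, or of all surjective $\phi$, with $\phi_v\in\Sigma_v$ at these places. Put $N_{\mathcal F}(n)=\#\{\phi\in\mathcal F:h(\phi)\le n\}$.

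**Definition.** A height has *growth $(a,b)$* if there is $\delta>0$ such that, for every family $\mathcal F$ and integers $n\to\infty$,
$$N_{\mathcal F}(n)=q^{an}\sum_{j=0}^{b-1}\kappa_j(n)\,n^j+O\bigl(q^{(a-\delta)n}\bigr).$$
Here the $\kappa_j$ are periodic functions depending on $\mathcal F$, and we require $\kappa_{b-1}(n)>0$ for all $n$.

Periodic coefficients cannot be avoided. For example, if $G$ is a $p$-group, then (1) is always divisible by $p-1$.

### Previous results

Asymptotic formulas for the discriminant were proved by Wright [Wr] for $p\nmid|G|$, by Lagemann [L1] for $G=C_p$, and by Potthast [Po] for elementary abelian $p$-groups. To my knowledge these are the only known cases; see also the account in the introduction of [G2]. For general abelian $p$-groups, Lagemann [L2] gave upper and lower bounds with different exponents, and he conjectured a formula for noncyclic groups.

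Darda and Yasuda [DY] treat abelian $p$-groups and general heights.

- For *suitable* heights, which include the discriminant, their main theorem states $q^{an}\ll N(n)\ll q^{(a+\varepsilon)n}$. The exponent $a$ is a supremum over infinitely many strata, and is not evaluated for the discriminant.
- For *strongly suitable* heights they obtain $N(n)\asymp q^{an}n^{b-1}$. They leave open whether the discriminant is strongly suitable.

More is known for certain other heights. The conductor is treated in [L2] and, for all abelian groups and with local conditions, by He [He]. Gundlach [G1, G2] obtains rational generating functions for $p$-groups counted by the last ramification jump and related invariants.

### New results

If $P\ne0$, write $P\cong\prod_{u=1}^{r_1}C_{p^{e_u}}$ with $e_1\ge e_2\ge\dots\ge1$, and put $r_i=\#\{u:e_u\ge i\}$. Let $f=e_2$ if $P$ is not cyclic, and $f=1$ if it is. Define
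$$\Delta=\sum_{i=1}^f p^{f-i+1}\bigl(|p^{i-1}G|-|p^iG|\bigr),\qquad a_{\rm wild}=\frac{1+(p-1)\sum_{i=1}^fp^{f-i}r_i}{\Delta},$$
$$b_{\rm wild}=\begin{cases}p-1&\text{if $P$ is cyclic,}\\ 4&\text{if $p=2$ and $P\cong C_{2^{e_1}}\times C_2$,}\\ 1&\text{otherwise.}\end{cases}$$
If $G\neq P$, let $\ell$ be the least prime other than $p$ dividing $|G|$, and put
$$a_{\rm tame}=\frac{\ell}{(\ell-1)|G|},\qquad b_{\rm tame}=\frac{|G[\ell]|-1}{[F(\mu_\ell):F]}.$$

**Theorem A.** *Let $F$ be any global function field and $G\neq 0$ any finite abelian group. The discriminant has growth $(a_{\rm tame},b_{\rm tame})$ if $G\ne P$ and one of the following holds:*

1. *$P=0$;*
2. *$P$ is cyclic and $\ell<p$;*
3. *$P\cong C_{p^{e_1}}\times C_p$ and $\ell=2$.*

*In every other case it has growth $(a_{\rm wild},b_{\rm wild})$.*

For a noncyclic $p$-group, Lagemann [L2, §2] conjectured an asymptotic $Cq^{a'n}n^{b'-1}$ along an arithmetic progression of $n$. His $a'$ is the formula for $a_{\rm wild}$ with $f$ replaced by $e_1$, and his $b'$ is $p^{e_1-e_2}$.

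**Corollary.** *Lagemann's conjecture holds if and only if $e_1=e_2$ and $G\not\cong C_2^2$. If $e_1>e_2$, the true exponent is strictly larger than $a'$.*

The elementary abelian cases are covered by [Po]. Here are three others.

| $G$ | $p$ | true $(a,b)$ | conjectured $(a',b')$ |
|---|---|---|---|
| $C_4\times C_2$ | 2 | $(1/4,\ 4)$ | $(3/13,\ 2)$ |
| $C_4\times C_4$ | 2 | $(7/54,\ 1)$ | $(7/54,\ 1)$ |
| $C_9\times C_3$ | 3 | $(5/72,\ 1)$ | $(5/74,\ 3)$ |

Theorem A rests on a result for a larger class of heights. Let $w_0\le w$ be functions from the subgroups of $G$ to $\mathbb Z_{\geq 0}$. Assume that $w(K)=0$ exactly when $K=0$, and that $w_0(K)>0$ when $K\neq0$ has order prime to $p$. The associated *filtration height* is given by
$$c_v(\psi)=w_0(\psi(U_v^0))+\sum_{n\ge1}w(\psi(U_v^n)).$$
Examples are the discriminant, the conductor, and the Artin conductor of any faithful complex representation. For $p$-groups, the choice $w_0=0$ gives Swan conductors and the last jump.

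A *type* is a chain $H=(H_0\supset H_1\supset\cdots)$ of subgroups of $G$, eventually zero, such that

- $H_1\subset P$ and $H_0=H_1\oplus C_H$, with $C_H$ cyclic of order prime to $p$;
- $H_{pn}=pH_n+H_{pn+1}$ for all $n\ge1$.

Put
$$D(H)=\sum_{n\geq 1,\ p\nmid n}\log_p|H_n|,\qquad c(H)=w_0(H_0)+\sum_{n\ge1}w(H_n).$$

**Theorem B.** *For every filtration height, $(1+D(H))/c(H)$ has a maximum $a$ on the nonzero types. It is attained by finitely many types, which we call optimal. The height has growth $(a,b)$, where*
$$b=\sum_{H\ \rm optimal}\frac{|\mathrm{Aut}\,C_H|}{[F(\mu_{|C_H|}):F]}.$$

The heights of [DY] come from *raising functions*, recalled in §5. They need not depend only on the ramification filtration.

**Theorem C.** *Let $G$ be a $p$-group and $c$ an integer-valued raising function, with nonempty level sets $Y_r$ for $r$ in a set $R\subset\mathbb Z_{>0}$. Assume:*

1. *For every $\varepsilon>0$, we have $\#Y_r(k)\ll_\varepsilon|k|^{\dim Y_r+\varepsilon r}$, uniformly in $r$ and in the finite extension $k/\mathbb F_q$.*
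2. *The ratios $(1+\dim Y_r)/r$ have a maximum $a$, attained for finitely many $r$, and the other ratios are bounded away from $a$.*

*Let $b$ be the total number of top-dimensional irreducible components of the $Y_r$ that attain the maximum. Then the height has growth $(a,b)$.*

After rescaling, every strongly suitable function satisfies these hypotheses. So Theorem C replaces the order of magnitude in [DY] by an asymptotic formula with power saving. It also removes their "approachability" hypothesis, and it counts fields as well as torsors.

Section 2 proves a general counting criterion, using the $S$-idèle method of Wright [Wr] and Wood [Wo]. Stratifying by chains of subgroups is dual to the use of "long flags" in [DY]. The main new steps are a gap lemma (Lemma 3.3), the exact solution of the extremal problem for the discriminant (Proposition 4.1), and the exponential sum argument of §5.

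## 2. A counting criterion

A *twist* $x$ is a finite list of pairs $(\chi_j,g_j)$, with $\chi_j$ a complex character of $G$ and $g_j\in F^\times$. The empty twist is denoted by $1$. For a $G$-valued homomorphism $\psi$ whose domain contains the $g_j$, put $\langle\psi,x\rangle=\prod_j\chi_j(\psi(g_j))$.

For a subgroup $K\subset G$ and a place $v$ at which all $g_j$ are units, put
$$\sigma_v(r;K,x)=\sum_{\psi\in M_v,\ \mathrm{im}\,\psi\subset K,\ c_v(\psi)=r}\langle\psi,x\rangle .$$

**Proposition 2.1.** *Let $R\subset\mathbb Z_{>0}$ contain all nonzero values of the $c_v$. Suppose that integers $d_r\ge0$, for $r\in R$, satisfy the following conditions.*

**(C1)** *For every $\varepsilon>0$, we have $\#c_v^{-1}(r)\ll_\varepsilon q_v^{d_r+\varepsilon r}$, uniformly in $v$ and $r$.*

**(C2)** *The ratio $(1+d_r)/r$ has a maximum $a$, attained on a finite set $R_0$, and is bounded away from $a$ on $R\setminus R_0$.*

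**(C3)** *For all $r\in R_0$, $K$ and $x$, there are integers $m_r(\zeta)$, indexed by roots of unity and almost all zero, such that as $n\to\infty$*
$$n\sum_{\deg v=n}\sigma_v(r;K,x)=q^{(1+d_r)n}\Bigl(\sum_\zeta m_r(\zeta)\zeta^n+O(q^{-n/2})\Bigr).$$
*For $K=G$ and $x=1$, the integer $b_r=m_r(1)$ is positive.*

*Then the height has growth $(a,b)$ with $b=\sum_{r\in R_0}b_r$.*

*Proof.* Choose $\eta>0$ such that $1+d_r\le(a-3\eta)r$ on $R\setminus R_0$ and $8\eta r\le1$ on $R_0$. Then $\eta<a$. Let $\mathcal D$ be the disc $|T|<q^{-a+\eta}$.

Call a power series *good* if it continues meromorphically to $\mathcal D$ with finitely many poles, each equal to $q^{-a}$ times a root of unity. Divide a good series by $1-T$ and subtract the principal parts. Cauchy's estimate shows that the sum of its coefficients up to degree $n$ is
$$q^{an}\sum_j\kappa_j(n)n^j+O\bigl(q^{(a-\eta/2)n}\bigr).\tag{2}$$
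Here the $\kappa_j$ are periodic, and $j$ is less than the largest pole order.

**Step 1: Euler products.** Let $S$ be a finite set of places outside which the $g_j$ are units. Put
$$E_{S,K,x}(T)=\prod_{v\notin S}L_v(T),\qquad L_v(T)=1+\sum_{r\in R}\sigma_v(r;K,x)T^{r\deg v}.$$
By (C1) with $\varepsilon=\eta$, uniformly on $\mathcal D$,
$$\#c_v^{-1}(r)\,|T|^{r\deg v}\ll\begin{cases}q_v^{-3/4}&(r\in R_0),\\ q_v^{-1-\eta r}&(r\notin R_0).\end{cases}\tag{3}$$
Let $L_v^0$ be the sum of the terms of $L_v$ with $r\in R_0$. Then $L_v\exp(-L_v^0)=1+O(q_v^{-1-\eta})$. The product of these functions therefore converges absolutely and uniformly on $\mathcal D$.

By (C3), the series $\sum_{v\notin S}L_v^0$ differs from
$$-\sum_{r\in R_0}\sum_\zeta m_r(\zeta)\log\bigl(1-\zeta(q^aT)^r\bigr)$$
by a power series that converges on $\mathcal D$. Hence
$$E_{S,K,x}(T)=\Theta(T)\prod_{r\in R_0}\prod_\zeta\bigl(1-\zeta(q^aT)^r\bigr)^{-m_r(\zeta)},\tag{4}$$
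with $\Theta$ holomorphic on $\mathcal D$. So $E_{S,K,x}$ is good.

Now take $K=G$ and $x=1$. Then $L_v(q^{-a})\ge1$ for all $v$, so $\Theta(q^{-a})\ne0$. The pole at $q^{-a}$ thus has order exactly $b$. The coefficients are nonnegative, so no other pole has larger order.

Let $A_S(n)$ be the sum of the coefficients of $E_{S,G,1}$ up to degree $n$. In its expansion (2), the function $\kappa_{b-1}$ is nonnegative and has nonzero mean. Since $A_S$ is nondecreasing, $q^a\kappa_{b-1}(n+1)\ge\kappa_{b-1}(n)$. So $\kappa_{b-1}$ is everywhere positive, and
$$A_S(n)\asymp q^{an}n^{b-1}\quad\text{for every finite }S.\tag{5}$$

**Step 2: the generating series of a family is good.** Choose a nonempty finite set $S$ that contains the places with local conditions and for which the ring $O_S$ of $S$-integers is principal. Put $\Sigma_v=\mathrm{Hom}(F_v^\times,G)$ at the added places. The idèle class group is
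$$\Bigl(\prod_{v\in S}F_v^\times\times\prod_{v\notin S}O_v^\times\Bigr)\Big/O_S^\times .$$
By class field theory, $\mathrm{Hom}(\Gamma_F,K)$ is therefore the kernel of the sum of the restriction maps
$$\prod_{v\in S}\mathrm{Hom}(F_v^\times,K)\times\bigoplus_{v\notin S}\mathrm{Hom}(O_v^\times,K)\longrightarrow \Omega_K:=\mathrm{Hom}(O_S^\times,K).\tag{6}$$

The group $\Omega_K$ is finite. The characters $\langle\cdot,x\rangle$ with all $g_j\in O_S^\times$ form a group that separates its points, so they are all of its characters. Choose one twist $x$ for each character. By orthogonality,
$$\sum_{\substack{\phi:\Gamma_F\to K\\ \phi_v\in\Sigma_v\ (v\in S)}}T^{h(\phi)}=\frac1{|\Omega_K|}\sum_xE_{S,K,x}(T)\prod_{v\in S}\ \sum_{\substack{\psi\in\Sigma_v\\ \mathrm{im}\,\psi\subset K}}\langle\psi,x\rangle T^{c_v(\psi)\deg v}.\tag{7}$$
Each element of $M_v$ has $|G|$ extensions to $F_v^\times$. So by (3), the factors at $v\in S$ are holomorphic on $\mathcal D$, and (7) is good.

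By Möbius inversion over the subgroups $K$, the series counting surjective $\phi$ is good too. Thus $N_{\mathcal F}(n)$ has an expansion (2).

**Step 3: the main term does not cancel.** It remains to prove $N_{\mathcal F}(n)\asymp q^{an}n^{b-1}$. This forces $\kappa_j=0$ for $j\ge b$ and $\kappa_{b-1}>0$. The upper bound follows from (5), since (6) gives $N_{\mathcal F}(n)\le|G|^{|S|}A_\emptyset(n)$.

For the lower bound, enlarge $S$ so that we can fix elements $\psi_v\in\Sigma_v$, for $v\in S$, whose images generate $G$.

We claim that $\bigoplus_{v\notin S}M_v\to\Omega_G$ is onto. It suffices to treat $G=\mathbb Z/d$. By duality, the claim then says that an $S$-unit which is a $d$-th power in $F_v$ for all $v\notin S$ is a $d$-th power in $F$. This is the Grunwald–Wang theorem, which has no exceptional case for function fields [AT, Ch. X].

So there are a finite set $S'$ disjoint from $S$ and a finite subset $\mathcal Y\subset\bigoplus_{v\in S'}M_v$ that maps onto $\Omega_G$. Every element of $\bigoplus_{v\notin S\cup S'}M_v$ can be completed to an element of the kernel of (6), using the fixed $\psi_v$ and a member of $\mathcal Y$. The resulting $\phi$ is surjective and lies in $\mathcal F$. The completion adds at most a constant $n_0$ to the height. Hence $N_{\mathcal F}(n)\ge A_{S\cup S'}(n-n_0)$, and (5) finishes the proof. ∎

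## 3. Filtration heights

We have $O_v^\times=k_v^\times\times U_v^1$. An element $\psi\in M_v$ is thus a pair consisting of a map from $k_v^\times$ to the prime-to-$p$ part of $G$ and a map $U_v^1\to P$. We regard each as a map on $O_v^\times$. Since $U_v^{pn}=(U_v^n)^pU_v^{pn+1}$, the chain $(\psi(U_v^n))_{n\geq 0}$ is a type.

**Lemma 3.1.** *For a type $H$, let $B_v(H)$ be the group of $\psi:U_v^1\to P$ with $\psi(U_v^n)\subset H_n$ for all $n\ge1$.*

*(a) We have $|B_v(H)|=q_v^{D(H)}$.*

*(b) All but $O_H(q_v^{D(H)-1})$ of its elements satisfy $\psi(U_v^n)=H_n$ for all $n\ge1$.*

*(c) For each twist $x$ there is $\epsilon(H,x)\in\{0,1\}$ such that, for almost all $v$,*
$$\sum_{\psi\in B_v(H)}\langle\psi,x\rangle=\epsilon(H,x)\,q_v^{D(H)}.$$

*Proof.* Write $O_v=k_v[[t]]$, and let $\theta_1,\dots,\theta_\nu$ be an $\mathbb F_p$-basis of $k_v$. The elements $\eta_{i,l}=1+\theta_lt^i$ with $p\nmid i$ form a topological $\mathbb Z_p$-basis of $U_v^1$ [FV, Ch. I, (6.2)]. The subgroup $U_v^n$ is topologically generated by the elements
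$$\eta_{i,l}^{p^j}=1+\theta_l^{p^j}t^{ip^j}\quad\text{with } ip^j\ge n.$$

(a) Since $p^jH_i\subset H_{ip^j}$, we have $\psi\in B_v(H)$ exactly when $\psi(\eta_{i,l})\in H_i$ for all $i,l$. This gives $\prod_{p\nmid i}|H_i|^\nu=q_v^{D(H)}$ choices.

(b) The proportion of $\nu$-tuples in $H_i$ that lie in a proper subgroup is $O(p^{-\nu})=O(q_v^{-1})$. So, outside a proportion $O_H(q_v^{-1})$, we have $\psi(U_v^i)=H_i$ for all $i$ prime to $p$. The relation $H_{pn}=pH_n+H_{pn+1}$ then gives equality at every index, by induction on its $p$-adic valuation.

(c) We use logarithmic differentials, as in [L1] and [G2, §2]. Choose a nonempty finite $S$ with all $g_j\in\Lambda:=O_S^\times$. Let $y_1,\dots,y_s$ be a basis of $\Lambda$ modulo $\mathbb F_q^\times$.

For $y\in\Lambda$ and $v\notin S$, write $y=y(0)(1+\theta(y)t+\cdots)$. Then $\theta(y)=0$ exactly when $dy/y$ vanishes at $v$. Each of the finitely many nontrivial classes in $\Lambda/\Lambda^p$ has $dy/y\neq0$. So for almost all $v$, the elements $\theta(y_1),\dots,\theta(y_s)$ are linearly independent over $\mathbb F_p$.

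For such $v$, consider the vector of exponents of $\eta_{1,1},\dots,\eta_{1,\nu}$ in $y_j/y_j(0)$. It reduces modulo $p$ to the coordinate vector of $\theta(y_j)$. These $s$ vectors are therefore part of a basis of $\mathbb Z_p^\nu$. By choosing the values $\psi(\eta_{1,l})\in H_1$, and putting $\psi(\eta_{i,l})=0$ for $i>1$, we can prescribe the $\psi(y_j)\in H_1$ freely.

Hence restriction $B_v(H)\to\mathrm{Hom}(\Lambda,H_1)$ is onto. The claim follows, with $\epsilon(H,x)=1$ exactly when $\langle\cdot,x\rangle$ is trivial on $\mathrm{Hom}(\Lambda,H_1)$. ∎

**Lemma 3.2.** *Let $C\subset G$ be cyclic of order prime to $p$. Let $\tau_v(C,x)$ be the sum of $\langle\psi,x\rangle$ over the surjections $\psi:k_v^\times\to C$. Then*
$$n\sum_{\deg v=n}\tau_v(C,x)=q^n\Bigl(\sum_\zeta m(\zeta)\zeta^n+O(q^{-n/2})\Bigr)$$
*for finitely many roots of unity $\zeta$ and integers $m(\zeta)$. For $x=1$ we have $m(1)=|\mathrm{Aut}\,C|/[F(\mu_{|C|}):F]$.*

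*Proof.* For the first claim, Möbius inversion lets us sum over all maps $k_v^\times\to C\cong\mathbb Z/d$ instead. There is $g\in F^\times$, independent of $v$, with $\langle\psi,x\rangle=\exp(2\pi i\,\psi(g)/d)$. The sum over $\psi$ is the number of solutions of $y^d=g$ in $k_v$.

So the left side counts the $\mathbb F_{q^n}$-points of the possibly reducible curve $y^d=g$, up to $O(q^{n/2})$. By Weil's theorem, a component with constant field $\mathbb F_{q^j}$ contributes $q^n\sum_{\zeta^j=1}\zeta^n+O(q^{n/2})$.

For the second claim, $\tau_v(C,1)$ equals $|\mathrm{Aut}\,C|$ if $[F(\mu_{|C|}):F]$ divides $\deg v$, and is zero otherwise. ∎

**Lemma 3.3 (gap lemma).** *The number of types with $c(H)\le r$ is bounded by a polynomial in $r$. On the nonzero types, $(1+D(H))/c(H)$ has a maximum, attained finitely often, and its other values are bounded away from the maximum.*

*Proof.* Only finitely many types have $H_1=0$, so we may assume $P\neq0$. Consider a flag $0=K_0\subsetneq K_1\subsetneq\dots\subsetneq K_l\subset P$. Let $j'$ denote the least index with $pK_j\subset K_{j'}$. Attach to the flag the rational polyhedral cone
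$$t_1\ge\dots\ge t_l\ge t_{l+1}=0,\qquad t_{j'}\ge pt_j\ \text{ whenever } j'\geq1,$$
and the linear forms
$$D^*(t)=\Bigl(1-\frac1p\Bigr)\sum_j(t_j-t_{j+1})\log_p|K_j|,\qquad c^*(t)=\sum_j(t_j-t_{j+1})\,w(K_j).$$
The form $c^*$ is positive at every nonzero point of the cone. There are finitely many flags, and the flag consisting of one group of order $p$ has a nonzero cone. So $D^*/c^*$ has a maximum $a_\infty$ over all these cones, attained at a rational point.

Given a type with $H_1\ne0$, take the flag formed by the groups $H_n$ with $n\ge1$, and put $t_j=\max\{n:H_n\supset K_j\}$. The type is determined by $H_0$, the flag and the integers $t_j\le c(H)$. This proves the first claim.

Since $pH_n\subset H_{pn}$, the point $t$ lies in the cone. Also $D(H)=D^*(t)+O(1)$ and $c(H)\ge c^*(t)$. Hence
$$\frac{1+D(H)}{c(H)}\le a_\infty+O\Bigl(\frac1{c(H)}\Bigr).\tag{8}$$

Now take a flag and a point $t$ attaining $a_\infty$, scaled so that all $t_j\in p\mathbb Z$. Define $H_n=K_j$ for $t_{j+1}\le n<t_j$, and $H_n=0$ for $n\ge t_1$. Then $H_{pn}=H_{pn+1}$ for all $n\ge0$, and the cone inequalities give $pH_n\subset H_{pn}$. So $H$ is a nonzero type.

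This type has $D(H)=D^*(t)$ and $c(H)\le c^*(t)$. Its ratio $a_1=(1+D(H))/c(H)$ is therefore strictly larger than $a_\infty$. By (8), only finitely many types have ratio above $(a_1+a_\infty)/2$. The lemma follows. ∎

**Proof of Theorem B.** Let $R$ be the set of values $c(H)$ on nonzero types, and put $d_r=\max\{D(H):c(H)=r\}$. Lemmas 3.1(a) and 3.3 give $\#c_v^{-1}(r)\ll r^{O(1)}q_v^{d_r}$, which implies (C1). Lemma 3.3 gives (C2).

By Lemma 3.1, for fixed $r,K,x$ and almost all $v$,
$$\sigma_v(r;K,x)=q_v^{d_r}\sum_{\substack{c(H)=r,\ D(H)=d_r\\ H_0\subset K}}\epsilon(H,x)\,\tau_v(C_H,x)+O(q_v^{d_r-1}).\tag{9}$$
Since $\epsilon(H,1)=1$, Lemma 3.2 gives (C3) with the stated value of $b$. Apply Proposition 2.1. ∎

## 4. The extremal problem for the discriminant

Put $\omega(K)=1-1/|K|$ and $W(H)=\sum_{n\ge0}\omega(H_n)$. By (1), the discriminant has $c(H)=|G|\,W(H)$.

Assume $P\neq0$. In this section, write $r=r_1$ for the rank of $P$. Put
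$$\pi_i=\frac1{|P[p^{i-1}]|}-\frac1{|P[p^i]|},$$
$$\alpha=\frac{1+(p-1)\sum_{i=1}^fp^{f-i}r_i}{p^f}=1+\sum_{u=2}^r(1-p^{-e_u}),\qquad \lambda=\frac{\alpha}{\sum_{i=1}^fp^{1-i}\pi_i}.\tag{10}$$
Since $|G|\pi_i=|p^{i-1}G|-|p^iG|$, we have $\lambda=|G|\,a_{\rm wild}$.

Define
$$H^*_n=P[p^{j(n)}],\qquad j(n)=\#\{1\le i\le f:n<p^{f-i+1}\}.$$
For all $n\geq 0$ we have $j(pn)=j(pn+1)\ge j(n)-1$, so $H^*$ is a type. It satisfies $1+D(H^*)=p^f\alpha$ and $|G|\,W(H^*)=\Delta$. Thus $1+D(H^*)=\lambda W(H^*)$.

**Proposition 4.1.** *Every nonzero type with $H_0\subset P$ satisfies $1+D(H)\le\lambda W(H)$. Equality holds exactly for the following types.*

*(a) If $P$ is cyclic: the $p-1$ types with $H_n=P[p]$ for $n<m$ and $H_m=0$, where $2\le m\le p$.*

*(b) If $P\cong C_{2^{e_1}}\times C_2$: the four types with $0\ne H_0=H_1\subset P[2]$ and $H_2=0$.*

*(c) Otherwise: only $H^*$.*

*Proof.* We split $D(H)$ into $r$ pieces and bound each by a linear expression. The weights are chosen so that the total can be compared with $\lambda W(H)$ one subgroup at a time.

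For $K\subset P$, let $s_i(K)=\dim_{\mathbb F_p}(p^{i-1}K)[p]$. This is nondecreasing in $K$ and nonincreasing in $i$. Moreover
$$s_i(P)=r_i,\qquad s_{i+1}(K)=s_i(pK),\qquad \sum_is_i(K)=\log_p|K|.$$
For $1\le u\le r$ and $i\ge1$, put
$$m_{u,i}=\#\{n\ge0:s_i(H_n)\ge u\}.$$
Thus $s_i(H_n)\ge u$ exactly when $n<m_{u,i}$, and $m_{u,i}=0$ for $i>e_u$.

If $n<m_{u,i+1}$, then $pH_n\subset H_{pn}$ gives $pn<m_{u,i}$. The interval $[0,m)$ contains $\lceil m/p\rceil$ multiples of $p$. Therefore
$$m_{u,i+1}\le\Bigl\lceil \frac{m_{u,i}}p\Bigr\rceil,\qquad D(H)=\sum_{u=1}^rD_u,\quad\text{where } D_u=\sum_i\Bigl(m_{u,i}-\Bigl\lceil \frac{m_{u,i}}p\Bigr\rceil\Bigr).\tag{11}$$

**Step 1: the piece $u=1$.** Let $k$ be the largest index with $m_{1,k}>0$. Telescoping with (11) gives $D_1\le m_{1,1}-\lceil m_{1,k}/p\rceil$. So
$$1+D_1\le m_{1,1},\quad\text{with equality only if }m_{1,k}\le p.\tag{12}$$

If $P$ is cyclic, then $\lambda=p/(p-1)$. For $K\ne0$ we have $\lambda\omega(K)\ge1$, with equality exactly when $K=P[p]$. Hence $1+D(H)\le m_{1,1}\le\lambda W(H)$. Since $H_0=H_1$, we have $m_{1,1}\ge 2$, and the cases of equality are those in (a).

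From now on $r\ge2$, so $f=e_2$.

**Step 2: the weights.** For $2\le i\le f$ we have $r_i\geq2$. Put
$$\gamma_i=\frac{\lambda\pi_i}{r_i-1},\qquad \varepsilon_i=1-\frac1p-\gamma_i,$$
and
$$\beta_1=1,\qquad \beta_u=1-\frac1p+\sum_{i=2}^{e_u}p^{1-i}\varepsilon_i\quad(2\le u\le r).$$

By (10), $\lambda\le\alpha/\pi_1<r/(1-p^{-r})$. For $2\le i\le f$ we also have $\pi_i\le p^{-r}(1-p^{-r_i})$ and $(1-p^{-r_i})/(r_i-1)\le1-p^{-2}$. Hence
$$0<\gamma_i<\frac{r}{p^r-1}(1-p^{-2})\le\frac2{p^2}\le1-\frac1p .$$
It follows that
$$0<\varepsilon_i<1-\frac1p,\qquad 1-\frac1p\le\beta_u\le1,\qquad \beta_2>1-\frac1p\ \text{ if }f\ge2.\tag{13}$$

For $u\ge2$ we can write $\beta_u=1-p^{-e_u}-\sum_{i=2}^{e_u}p^{1-i}\gamma_i$. Exactly $r_i-1$ indices $u\ge2$ have $e_u\ge i$. So
$$\sum_{u=1}^r\beta_u=\alpha-\lambda\sum_{i=2}^fp^{1-i}\pi_i=\lambda\pi_1=\lambda(1-p^{-r}).\tag{14}$$

**Step 3: the pieces $u\ge2$.** We claim that
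$$D_u\le\beta_um_{u,1}+\sum_{i=2}^{e_u}\gamma_im_{u,i},\tag{15}$$
with equality only if $m_{u,i}=p^{1-i}m_{u,1}\in p\mathbb Z$ for all $i\le e_u$.

Write $m_i=m_{u,i}$ and $\delta_i=\lceil m_i/p\rceil-m_i/p\ge0$. The right side of (15) minus the left side equals
$$\sum_{j=1}^{e_u}\delta_j-\sum_{i=2}^{e_u}\varepsilon_i\bigl(m_i-p^{1-i}m_1\bigr).\tag{16}$$
By (11), $m_{i+1}\le m_i/p+\delta_i$. Induction gives
$$m_i-p^{1-i}m_1\le\sum_{j<i}p^{j+1-i}\delta_j.$$
So (16) is at least
$$\sum_{j=1}^{e_u}\delta_j\Bigl(1-\sum_{i=j+1}^{e_u}\varepsilon_i\,p^{j+1-i}\Bigr).$$
Each bracket is positive by (13). This proves (15).

In the case of equality, all $\delta_j$ vanish. Then $m_i\le p^{1-i}m_1$ for all $i\le e_u$. Since $\varepsilon_i>0$, the vanishing of (16) forces $m_i=p^{1-i}m_1$.

**Step 4: an inequality for one subgroup.** For $K\subset P$, write $s_i=s_i(K)$. We claim that
$$\sum_{u\le s_1}\beta_u+\sum_{i=2}^f\gamma_i\max(s_i-1,0)\le\lambda\,\omega(K).\tag{17}$$
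We also claim that equality implies $K=P[p^j]$ for some $0\le j\le f$, except that in case (b) it also allows $|K|=2$.

Write $\omega(K)=\sum_{i\geq1}\omega_i$ with $\omega_i=p^{-(s_1+\dots+s_{i-1})}(1-p^{-s_i})$. We compare the two sides of (17) index by index.

*Indices $i>f$.* Here $\omega_i\ge0$, with equality only if $s_i=0$.

*Indices $2\le i\le f$.* If $s_i=0$, both terms vanish. Otherwise, concavity of $s\mapsto1-p^{-s}$ gives
$$\lambda\omega_i\ge\lambda\pi_i\frac{s_i}{r_i}\ge\lambda\pi_i\frac{s_i-1}{r_i-1}=\gamma_i(s_i-1).$$
The second inequality is strict unless $s_i=r_i$.

*Index $i=1$.* Put $s=s_1$, $B=\sum_{u\le s}\beta_u$ and $B'=\sum_{u>s}\beta_u$. We need $B\le\lambda(1-p^{-s})$. This is an equality for $s=0$, and by (14) also for $s=r$. For $0<s<r$, (13) gives
$$\frac{B'}B\ge\frac{(r-s)(1-1/p)}{s}\ge\frac{1-p^{-(r-s)}}{p^s-1}=\frac{1-p^{-r}}{1-p^{-s}}-1 .$$
Together with (14), this is the required bound. Equality in the second inequality forces $r-s=1$ and $s=p^s-1$, that is, $p=2$, $s=1$ and $r=2$. Equality in the first then forces $f=1$, by (13). This is case (b).

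This proves (17). Apart from the exception just found, equality implies that $s_i\in\{0,r_i\}$ for $i\le f$ and $s_i=0$ for $i>f$. As the $s_i$ are nonincreasing, this means $K=P[p^j]$ with $j\le f$.

**Step 5: conclusion.** Add (12) and the inequalities (15). The resulting upper bound for $1+D(H)$ is the sum over $n\geq 0$ of the left side of (17) at $K=H_n$. Hence
$$1+D(H)\le\sum_{u=1}^r\beta_um_{u,1}+\sum_{u=2}^r\sum_{i=2}^{e_u}\gamma_im_{u,i}\le\lambda W(H).$$

Suppose that equality holds in case (c). By Step 4, every $H_n$ is some $P[p^j]$ with $j\le f$. So $m_{u,i}=m_i$ is independent of $u\le r_i$, and it vanishes for $i>f$. Step 3 with $u=2$ shows that $m_i=p^{f-i}m_f$ and that $m_f$ is a positive multiple of $p$. By (12), $m_f\le p$. Therefore $m_i=p^{f-i+1}$ and $H=H^*$.

Suppose that equality holds in case (b). Then all $H_n\subset P[2]$ by Step 4, and $m_{1,1}\le2$ by (12). This leaves the four listed types. Here $\lambda=2$, and for these types $(1+D,W)$ is $(2,1)$ or $(3,3/2)$. So all four give equality. ∎

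**Proof of Theorem A.** By Theorem B, we must find the nonzero types that maximize $(1+D)/W$. There are three kinds of type.

- Types with $0\neq H_1\neq H_0$ are never optimal. Replacing $H_0$ by $H_1$ preserves $D$ and decreases $W$.
- Types with $H_1=0$ have ratio $|H_0|/(|H_0|-1)$. The largest value is $\ell/(\ell-1)$. It is attained by $(|G[\ell]|-1)/(\ell-1)$ types, whose total weight in Theorem B is $b_{\rm tame}$.
- Types with $H_0=H_1$ have largest ratio $\lambda$, by Proposition 4.1. It is attained by $b_{\rm wild}$ types, each of weight $1$.

It remains to compare $\lambda=\lambda(P)$ with $\ell/(\ell-1)$ when $0\neq P\neq G$.

If $P$ is cyclic, then $\lambda=p/(p-1)$. The smaller of $p$ and $\ell$ gives the strictly larger ratio.

If $P\cong C_{p^{e_1}}\times C_p$, then $\lambda=2-(p-2)/(p^2-1)$. This exceeds $3/2$, and it is less than $2$ for odd $p$. So the tame ratio is strictly larger if $\ell=2$, and strictly smaller otherwise.

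Every other $P$ contains $C_p^3$ or $C_{p^2}^2$. By Proposition 4.1, $\lambda$ cannot decrease when the group is enlarged. Finally,
$$\lambda(C_p^3)=\frac{3-2/p}{1-p^{-3}}>2,\qquad \lambda(C_{p^2}^2)=\frac{2-p^{-2}}{(1-p^{-2})(1+p^{-3})}>2 .$$
The last inequality is equivalent to $p^3-2p^2+2>0$. Thus $\lambda>2\ge\ell/(\ell-1)$. ∎

**Proof of the Corollary.** If $e_1=e_2$, then $a'=a_{\rm wild}$ and $b'=1$. In this case $b_{\rm wild}=1$ unless $G\cong C_2^2$. If $e_1>e_2$, replacing $f$ by $e_1$ in (10) leaves $\alpha$ unchanged and strictly increases the denominator of $\lambda$. So $a'<a_{\rm wild}$. ∎

## 5. The heights of Darda and Yasuda

Let $G=\prod_u\mathbb Z/p^{e_u}$, with $e_1$ the largest exponent. Let $W_G=\prod_uW_{e_u}$ be the corresponding product of Witt vector groups, so that $W_G(\mathbb F_p)=G$. Put
$$V=\bigoplus_{i\geq 1,\ p\nmid i}W_G,$$
an increasing union of affine spaces over $\mathbb F_q$.

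For a finite extension $k/\mathbb F_q$ and $y=(y_i)\in V(k)$, consider the Artin–Schreier–Witt character of $\sum_iy_i[t^{-i}]\in W_G(k((t)))$. Let $\psi_y$ be its restriction to $k[[t]]^\times$. We use two classical facts.

**(W1)** The map $y\mapsto\psi_y$ is a group isomorphism $V(k)\to\mathrm{Hom}(k[[t]]^\times,G)$. This is the normal form for Artin–Schreier–Witt classes; see [KW].

**(W2)** Witt's residue formula [Wi] states that $\psi_y(g)=\mathrm{Tr}_{k/\mathbb F_p}\mathrm{Res}(y,g)$ for a vector $\mathrm{Res}(y,g)\in W_G(k)$. On each finite-dimensional piece of $V$, the coordinates of this vector are polynomials over $\mathbb F_p$, independent of $k$. Their variables are the coordinates of $y$, finitely many coefficients of $g$, and $g(0)^{-1}$.

By a *raising function* we mean a nonnegative function $c$ on the points of $V$ with three properties:

- it vanishes exactly at $0$;
- each level set $Y_r=c^{-1}(r)$ is a constructible subset of a finite-dimensional piece;
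- the induced function of $\psi_y$ is invariant under changes of uniformizer.

It defines a height by $c_v(\psi_y)=c(y)$, using any $\mathbb F_q$-isomorphism $O_v\cong k[[t]]$.

In [DY], raising functions are defined on the stack $\Delta_G$ of torsors over the punctured formal disc. They pull back to raising functions in our sense along the natural map $V\to\Delta_G$, and they give the same height. By (W1), the level sets have the same point counts when torsors are weighted by $1/|G|$, as in [DY]. By the Lang–Weil estimate, their dimensions and their numbers of top-dimensional components also agree.

**Proof of Theorem C.** Put $d_r=\dim Y_r$. The hypotheses give (C1) and (C2). To verify (C3), fix $r$, $K$ and $x=(\chi_j,g_j)_{1\le j\le J}$.

*The condition $\mathrm{im}\,\psi_y\subset K$ is closed.* Every homomorphism $\rho:G\to\mathbb Z/p^{e_1}$ extends to a Witt-linear homomorphism of $\mathbb F_p$-group schemes $W_G\to W_{e_1}$. One takes an integer combination of the maps "lift and multiply by $p^{e_1-e_u}$". The extension commutes with Frobenius, so $\rho\circ\psi_y=\psi_{\rho(y)}$.

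By (W1), the condition on $y$ is therefore that $\rho(y)=0$ for all $\rho$ that kill $K$. Intersect $Y_r$ with this closed set, partition the result into finitely many locally closed subvarieties, and let $Y$ be their disjoint union. Then $\dim Y\le d_r$.

*The sum over places is one exponential sum.* Choose a nonempty affine open subset $X$ of the curve of $F$ that admits an étale map $z:X\to\mathbb A^1$ and on which all $g_j$ are units. By étaleness there is a unique $\mathbb F_q$-algebra homomorphism
$$\mathcal O(X)\to\mathcal O(X)[[t]]$$
that is the identity modulo $t$ and sends $z$ to $z+t$.

Let $k=\mathbb F_{q^n}$. Each place $v$ of $X$ of degree $n$ lies under $n$ points $\xi\in X(k)$. Evaluating the coefficients at such a point gives an isomorphism $O_v\cong k[[t]]$. Under these isomorphisms, the coefficients of each $g_j$ are the values at $\xi$ of fixed regular functions on $X$.

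By (W2), there is therefore a morphism $\mathcal R:Z=X\times Y\to W_G^J$, independent of $n$, such that at these points
$$\langle\psi_y,x\rangle=\chi\bigl(\mathrm{Tr}_{k/\mathbb F_p}\mathcal R(\xi,y)\bigr).$$
Here $\chi=\prod_j\chi_j$ is a character of $G^J$. Only $O(q^{n/2})$ points of $X(k)$ have degree less than $n$. Hence
$$n\sum_{\deg v=n}\sigma_v(r;K,x)=\sum_{(\xi,y)\in Z(k)}\chi\bigl(\mathrm{Tr}_{k/\mathbb F_p}\mathcal R(\xi,y)\bigr)+O\bigl(q^{(d_r+1/2)n}\bigr).$$

*Estimating the sum.* Let $Z'\to Z$ be the finite étale cover given by $\mathrm{Frob}_p(w)-w=\mathcal R$. The summand is the trace function of a rank one $l$-adic sheaf $\mathcal L$, where $l\ne p$. This sheaf is a direct summand of the pushforward of the constant sheaf on $Z'$. So $H_c^i(Z_{\overline{\mathbb F}_q},\mathcal L)$ is a Frobenius-stable direct summand of $H^i_c(Z'_{\overline{\mathbb F}_q},\overline{\mathbb Q}_l)$.

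Put $d=1+d_r\ge\dim Z$. The cohomology of $Z'$ has the following properties.

- It vanishes in degrees $i>2d$.
- In degrees $i<2d$, the Frobenius eigenvalues have absolute value at most $q^{d-1/2}$ [De, 3.3.4].
- In degree $2d$, Frobenius acts as $q^d$ times a permutation of the $d$-dimensional geometric components. Its eigenvalues are $q^d$ times roots of unity.

The Grothendieck trace formula now gives the estimate in (C3), with $m_r(\zeta)$ the multiplicity of the eigenvalue $\zeta q^d$ on $H_c^{2d}(Z_{\overline{\mathbb F}_q},\mathcal L)$.

For $K=G$ and $x=1$, the integer $m_r(1)$ is the number of $d$-dimensional irreducible components of $Z$ over $\mathbb F_q$. Since $X$ is geometrically irreducible, this is the number of top-dimensional irreducible components of $Y_r$. Proposition 2.1 applies. ∎

**Remark 5.1 (the question of Darda and Yasuda).** Let $G$ be a $p$-group. For the discriminant, Lemma 3.1 and the Lang–Weil estimate give $\dim Y_r=\max\{D(H):c(H)=r\}$. Lemma 3.3 then gives hypothesis 2 of Theorem C. That hypothesis is exactly the condition that makes a suitable function strongly suitable, and [DY] shows that the discriminant is suitable. So the discriminant is strongly suitable for every abelian $p$-group, with invariants $a_{\rm wild}$ and $b_{\rm wild}$.

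**Remark 5.2 (hypothesis 2 cannot simply be dropped).** Let $G=C_p$. For $y\neq0$, let $d\geq1$ be the position of the last nonzero coordinate of $y$, and put $c(y)=1+d+\lceil\sqrt d\,\rceil$. This is a function of the conductor, and it satisfies hypothesis 1. The ratios $(1+\dim Y_r)/r$ have supremum $a=1$, which is not attained. By (6),
$$\sum_\phi q^{-h(\phi)}\ll\prod_v\Bigl(1+\sum_{d\ge1}q_v^{-1-\lceil\sqrt d\,\rceil}\Bigr)=\prod_v\bigl(1+O(q_v^{-2})\bigr)<\infty .$$
Hence $N(n)=o(q^{n})$. In particular, the lower bound $q^{an}\ll N(n)$ stated in [DY] for suitable heights can fail when the supremum is not attained. By Lemma 3.3, this does not happen for any filtration height.
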